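\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\usepackage{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\C}{\mathcal C}
\newcommand{\J}{\mathcal J}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm i}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}

\begin{document}
\title[Convergence to equilibrium on a network]{Convergence to equilibrium for quasi linear parabolic equations on a network with non linear Neumann condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We study the large time behaviour of quasi linear parabolic equations on a bounded junction, with a non linear Neumann condition at the vertex. For arbitrary smooth coefficients, we prove that every solution bounded in $\C^1$ converges to a single stationary solution, although the problem may have no Lyapunov function. Junctions are the only finite networks with this property: every other one, even a tree, carries a time periodic solution of a semi linear equation with Kirchhoff's law.
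\end{abstract}
\maketitle

\section{Introduction}
This article determines the networks on which the bounded solutions of every autonomous scalar parabolic equation converge as $t\to+\infty$. The central case is a junction, made of $I\ge1$ edges of lengths $a_1,\ldots,a_I$ glued at a point $0$. On it we consider the problem
\begin{equation}\label{eq:base}
\begin{cases}
\partial_tu_i-\sigma_i(x,u_i,\partial_xu_i)\,\partial_x^2u_i+H_i(x,u_i,\partial_xu_i)=0,\quad\text{if }x\in(0,a_i),\\
u_1(t,0)=\ldots=u_I(t,0)=:u(t,0),\\
F\big(u(t,0),\partial_xu_1(t,0),\ldots,\partial_xu_I(t,0)\big)=0,\\
B_i\big(u_i(t,a_i),\partial_xu_i(t,a_i)\big)=0,\quad i\in\{1,\ldots,I\}.
\end{cases}
\end{equation}
The last line is a Dirichlet or a non linear Neumann condition. The function $F(u,p)$ is increasing in each $p_i$, and Kirchhoff's law is the case $F=p_1+\ldots+p_I$.

Classical solutions on networks were constructed by von Below \cite{Below} for linear equations, and by Ohavi \cite{Ohavi} for quasi linear equations with a non linear $F$. The latter paper is our starting point. Degenerate stationary problems are treated in \cite{BLT}. Among the motivations given in \cite{Ohavi} are populations living in river networks, for which the question is what happens for large times. The answers known to us concern particular nonlinearities or particular solutions: see \cite{JPS,DLPZ} for equations of logistic type, \cite{MJ} for bistable fronts, and \cite{Yanagida} for the stability of steady states.

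On an interval there is a general answer. By the theorem of Zelenyak \cite{Zelenyak} and Matano \cite{Matano}, every bounded solution converges to one stationary solution, whatever the equation. The theorem fails on a circle, which carries rotating waves \cite{AF}. It also fails in higher dimension, even for gradient flows \cite{PS}. Its proofs rest either on a Lyapunov function or on the fact that the difference of two solutions cannot gain sign changes. Both tools are lost when $I\ge3$. A zero which crosses the vertex may split into several zeros, and we shall see that \eqref{eq:base} can have heteroclinic cycles. Abstract results give only partial information. Monotonicity gives information on generic solutions \cite{Hirsch}. For gradient flows, convergence is known when the data are analytic \cite{Simon}, or when the kernels of the linearized operators have dimension at most one \cite{HR}, whereas on a junction this dimension can be $I-1$.

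We prove that the Zelenyak--Matano theorem nevertheless holds for \eqref{eq:base}, with no variational structure, analyticity or nondegeneracy (Theorem \ref{th:conv}). To our knowledge this is new for $I\ge3$ even for $\partial_tu_i=\partial_x^2u_i+f_i(x,u_i)$ with Kirchhoff's law. It follows from a stronger statement: an orbit which comes back close to its starting point has never left it by much (Theorem \ref{th:return}). We also show that junctions are the exact range of validity of the theorem (Theorem \ref{th:class}). On networks with circuits the failure is linear, and is due to non real eigenvalues, as in Lubary and Sol\`a-Morales \cite{LS}. On a tree every linearization at a stationary solution is self-adjoint for a suitable weight, and yet two branching points suffice to produce periodic orbits.

The main idea is to use as coordinates on each edge the Cauchy data at the vertex of the solutions of the elliptic equation
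\begin{equation}\label{eq:ell}
-\sigma_i(x,\psi,\psi')\,\psi''+H_i(x,\psi,\psi')=0,\quad x\in[0,a_i].
\end{equation}
In these coordinates a solution of \eqref{eq:base} becomes a planar map with nonnegative Jacobian. This is a geometric form of the computation behind Zelenyak's functional. Along an almost closed orbit, a degree argument and a Hopf lemma for a singular operator show that all the slopes $\partial_xu_i(t,0)$ increase at the time when $u(t,0)$ is largest, which the vertex condition forbids. It then remains to exclude a slow drift along a continuum of stationary solutions. Here we adapt an idea of Pego \cite{Pego} and Park and Pego \cite{PP}, who proved convergence for the finite dimensional gradient system $\dot c_i=-f(c_i)+\sum_j\mu_jf(c_j)$: one selects a limit point with a maximal set of free coordinates, and shows that these coordinates must move together.

Section \ref{sec:main} contains the notations and the statements. The coordinates given by \eqref{eq:ell} are studied in Section \ref{sec:ell}, and convergence is proved in Section \ref{sec:par}. The heteroclinic cycle and the periodic solutions are constructed in Section \ref{sec:ex}. The regularity estimates are proved in the Appendix.

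\section{Main results}\label{sec:main}
\subsection{Notations and preliminary results}
We denote the junction by $\J$. A function $f$ on $\J$ is a family of functions $f_i:[0,a_i]\to\R$ with a common value at $0$, and we set
$$\|f\|_k=\max_{1\le i\le I}\ \max_{0\le j\le k}\ \sup_{[0,a_i]}|\partial_x^jf_i|.$$
Smooth means $\C^\infty$ up to the boundary, and $\T=\R/2\pi\mathbb Z$. The subscripts $t,x,\xi,\eta$ denote partial derivatives.

\begin{Definition}
A solution of \eqref{eq:base} on an open time interval $\mathcal T$ is a function $u$ satisfying \eqref{eq:base} pointwise, such that $u_i$ and $\partial_xu_i$ are continuous on $\mathcal T\times[0,a_i]$, while $\partial_tu_i$ and $\partial_x^2u_i$ are continuous on $\mathcal T\times(0,a_i)$ and bounded on compact time intervals.
\end{Definition}

The solutions constructed in \cite{Ohavi} have this regularity. For a solution $u$ we always write
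$$\lambda(t)=u(t,0),\qquad p(t)=\big(\partial_xu_i(t,0)\big)_{1\le i\le I},\qquad z=\partial_tu.$$

We recall two classical results. The first one concerns the linear problem
\begin{equation}\label{eq:lin}
\begin{cases}
\partial_tw_i=\mathsf a_i\partial_x^2w_i+\mathsf b_i\partial_xw_i+\mathsf c_iw_i+f_i\quad\text{in }(t_0,t_1)\times(0,a_i),\\
w_1=\ldots=w_I\ \text{ and }\ \alpha_0(t)w+\sum_{i=1}^I\alpha_i(t)\partial_xw_i=0\quad\text{at }x=0,\\
w_i=0\ \text{ or }\ \partial_xw_i=\gamma_i(t)w_i\quad\text{at }x=a_i,
\end{cases}
\end{equation}
with $\mathsf a_i>0$ and $\alpha_i>0$ for $1\le i\le I$. As in \cite{Below}, rescaling the edges turns \eqref{eq:lin} into a parabolic system on $[0,1]$. The complementing condition at the vertex reduces to $\sum_i\alpha_i/\sqrt{\mathsf a_i}\ne0$. Hence Solonnikov's $L^q$ and Schauder theories apply (\cite{Sol}, \cite[Chapter VII]{LSU}). In particular:

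\begin{Proposition}\label{pr:lin}
Let $q\in\{2,4\}$. Suppose that $\mathsf a_i,\alpha_i\ge1/K$ for $1\le i\le I$, that $|\mathsf b_i|,|\mathsf c_i|\le K$, and that $\mathsf a_i,\gamma_i,\alpha_0,\ldots,\alpha_I$ have $\C^{1/2}$ norm at most $K$. Then any solution $w\in W^{1,2}_q$ of \eqref{eq:lin} with $w(t_0)=0$ satisfies $\|w\|_{W_q^{1,2}}\le C\|f\|_{L^q}$, where $C$ depends only on $K$, $\J$ and $t_1-t_0$.
\end{Proposition}

The second one is due to Angenent \cite{Ang}; see also \cite[Theorem A]{Lou}.

\begin{Proposition}\label{pr:zero}
Let $w$ be a smooth solution of $w_t=\mathsf aw_{xx}+\mathsf bw_x+\mathsf cw$ on $[t_0,t_1]\times[0,\ell]$, with smooth coefficients and $\mathsf a>0$. Suppose that $w(\cdot,0)$ has no zero, and that $w(\cdot,\ell)$ has no zero or vanishes identically. Then the times $t\in(t_0,t_1)$ at which $w=w_x=0$ at some point of $[0,\ell]$ are isolated.
\end{Proposition}

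\subsection{Assumptions and main results}
The data do not depend on time, and satisfy the following assumption.
$$\textbf{Assumption }(\mathcal A)$$
(i) $F$ is smooth on $\R\times\R^I$, and $\partial_{p_i}F>0$ for each $i$.\\
(ii) $\sigma_i$ and $H_i$ are smooth on $[0,a_i]\times\R^2$, and $\sigma_i>0$.\\
(iii) For each $i$, either $B_i(u,p)=u-\phi_i$ with $\phi_i\in\R$, or $B_i(u,p)=p-\beta_i(u)$ with $\beta_i$ smooth.

\medskip
Compared with \cite{Ohavi}, we ask for more smoothness and for $\partial_{p_i}F>0$, but for no growth condition and no monotonicity in $u$. The next assumption serves only to deduce a gradient bound from a bound on $u$.
$$\textbf{Assumption }(\mathcal S)$$
(i) The $\sigma_i$ depend only on $x$, and $\partial_uF\le0$.\\
(ii) For each $M$ there is $C$ such that, for $|u|\le M$,
$$|H_i|\le C(1+p^2),\qquad|\partial_pH_i|\le C(1+|p|),\qquad-C\le\partial_uH_i\le C(1+p^2).$$
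When the $\sigma_i$ depend only on $x$, this follows from assumption $(\mathcal P)$ of \cite{Ohavi}.

\begin{Theorem}\label{th:conv}
Assume $(\mathcal A)$.

(i) If $u$ is a solution of \eqref{eq:base} on $(0,+\infty)$ and $\sup_{t\ge1}\|u(t)\|_1<\infty$, then there is a stationary solution $u^+$ such that $\|u(t)-u^+\|_2\to0$ as $t\to+\infty$.

(ii) If $u$ is a solution on $\R$ and $\sup_t\|u(t)\|_1<\infty$, then $u(t)$ converges in the same sense to stationary solutions $u^\pm$ as $t\to\pm\infty$. Moreover $u^+\ne u^-$, unless $u$ is stationary.

If $(\mathcal S)$ also holds, a bound on $\|u(t)\|_0$ suffices in both statements.
\end{Theorem}

We deduce it from the following result, which is uniform with respect to the solution and to the length of the time interval.

\begin{Theorem}\label{th:return}
Assume $(\mathcal A)$. For all $M,\eps>0$ there is $\delta>0$ with the following property. If $s<S$, and if $u$ is a solution such that $\|u(t)\|_1\le M$ on $[s-1,S+1]$, then
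$$\|u(S)-u(s)\|_0\le\delta\quad\Longrightarrow\quad\max_{s\le t\le S}\|u(t)-u(s)\|_2\le\eps.$$
\end{Theorem}

These results do not come from a hidden gradient structure.

\begin{Theorem}\label{th:cycle}
Let $I=3$, $\sigma_i=1$ and $B_i(u,p)=p$. There are smooth compactly supported $H_i$, and a smooth $F=F(p)$ arbitrarily close to $p_1+p_2+p_3$ in $\C^1(\R^3)$, such that \eqref{eq:base} has six distinct stationary solutions $(e^j)_{j\in\mathbb Z/6\mathbb Z}$, and for each $j$ a solution on $\R$ going from $e^j$ to $e^{j+1}$. In particular, no functional which is continuous for $\|\cdot\|_2$ decreases strictly along all the non stationary solutions.
\end{Theorem}

Finally, let $\mathcal N$ be a connected network with finitely many edges $e$, all of finite length. Loops and multiple edges are allowed. We erase the vertices of degree two, except that a circle keeps one vertex. Then $\mathcal N$ is a junction exactly when it is a tree with at most one vertex of degree at least three (an interval is a junction with $I=2$). We consider
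\begin{equation}\label{eq:net}
\partial_tu_e-\partial_x^2u_e+H_e(x,u_e,\partial_xu_e)=0\quad\text{on each edge }e.
\end{equation}
At the vertices of degree at least two we impose continuity and Kirchhoff's law, the derivatives being directed into the edges. At each vertex of degree one we fix one of the conditions $u=0$ and $\partial_xu=0$.

\begin{Theorem}\label{th:class}
The following statements are equivalent.

(a) $\mathcal N$ is a junction.

(b) For all smooth $H_e$, every solution of \eqref{eq:net} which is bounded in $\C^1$ converges as $t\to+\infty$.

(c) For all smooth compactly supported $H_e$, every time periodic solution of \eqref{eq:net} is stationary.
\end{Theorem}

\section{The elliptic problem}\label{sec:ell}
In this section $u$ is a smooth solution of \eqref{eq:base} with $\|u(t)\|_1\le M$. We multiply $H_i$ by a cut-off function equal to $1$ for $|u|,|p|\le M+1$, which does not affect such solutions. We drop the index $i$ when only one edge is involved.

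For $(\xi,\eta)\in\R^2$, let $\Psi(\cdot,\xi,\eta)$ be the solution of \eqref{eq:ell} with $\psi(0)=\xi$ and $\psi'(0)=\eta$. Thanks to the cut-off it exists on $[0,a_i]$, and for each $x$ the map $(\xi,\eta)\mapsto(\Psi,\Psi_x)$ is a diffeomorphism of $\R^2$. Its Jacobian $W$ is positive. We set
$$\rho(x,\xi,\eta)=\frac1{W\,\sigma(x,\Psi,\Psi_x)}>0,\qquad
\Lambda_i=\big\{(\xi,\eta):\ B_i(\Psi,\Psi_x)=0\text{ at }x=a_i\big\}.$$
The set $\Lambda_i$ is the image of a line or of a graph under a diffeomorphism of the plane. It is therefore a properly embedded curve, diffeomorphic to $\R$.

We define the smooth map $G=(X,Y)$ of the variables $(t,x)$ by
\begin{equation}\label{eq:G}
u=\Psi(x,X,Y),\qquad u_x=\Psi_x(x,X,Y).
\end{equation}
Thus $G(t,x)$ labels the solution of \eqref{eq:ell} which is tangent to $u(t,\cdot)$ at $x$, and
\begin{equation}\label{eq:ends}
G_i(t,0)=(\lambda(t),p_i(t)),\qquad G_i(t,a_i)\in\Lambda_i.
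\end{equation}
Differentiating \eqref{eq:G} and using the equations satisfied by $u$ and $\Psi$, we get
\begin{equation}\label{eq:matrix}
\begin{pmatrix}\Psi_\xi&\Psi_\eta\\ \Psi_{x\xi}&\Psi_{x\eta}\end{pmatrix}
\begin{pmatrix}X_t&X_x\\ Y_t&Y_x\end{pmatrix}
=\begin{pmatrix}z&0\\ z_x&z/\sigma\end{pmatrix}.
\end{equation}
Here and below, functions of $(x,\xi,\eta)$ are evaluated at $(x,G(t,x))$. In particular
\begin{equation}\label{eq:jac}
X_x=-\rho\,\Psi_\eta\,z,\qquad Y_x=\rho\,\Psi_\xi\,z,\qquad X_tY_x-X_xY_t=\rho\,z^2\ge0.
\end{equation}

\begin{Lemma}\label{lm:avoid}
Let $\zeta_i=(\xi_0,\eta_i)$, $1\le i\le I$, and suppose that $\lambda(t)\ne\xi_0$ for $t\in[0,\tau_0]$. Then there is $\tau\in(0,\tau_0)$ such that $G_i(\tau,x)\ne\zeta_i$ for all $i$ and all $x\in[0,a_i]$.
\end{Lemma}

\begin{proof}
For each $i$ the set of admissible times is open, so it suffices to show that it is dense. The function $w=u_i-\Psi_i(\cdot,\zeta_i)$ solves a linear parabolic equation with smooth coefficients, and $w(t,0)\ne0$. We have $G_i(t,x)=\zeta_i$ exactly when $w=w_x=0$ at $(t,x)$. Every time interval contains a smaller one on which $w(\cdot,a_i)$ has no zero or vanishes identically. There Proposition \ref{pr:zero} applies.
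\end{proof}

The next lemma is a boundary point lemma for $X$.

\begin{Lemma}\label{lm:hopf}
Suppose that $\dot\lambda(t_0)=0$ and that, for some $i$ and some $\delta>0$,
$$\lambda<\lambda(t_0)\ \text{ on }[t_0-\delta,t_0),\qquad X_i\le\lambda(t_0)\ \text{ on }[t_0-\delta,t_0]\times[0,\delta].$$
Then $\dot p_i(t_0)>0$. If both inequalities are reversed, then $\dot p_i(t_0)<0$.
\end{Lemma}

\begin{proof}
At $x=0$ we have $\Psi_\eta=0$ and $\Psi_{x\eta}=W=1$. Hence $\rho\Psi_\eta=x\,k(t,x)$, where $k$ is smooth and $k=1/\sigma$ at $x=0$. Reducing $\delta$, we assume $k>0$. By \eqref{eq:matrix},
$$X_x=-xkz,\qquad X_t=\frac{\Psi_{x\eta}}{W}z-\sigma xkz_x.$$
It follows that $X_t-\sigma X_{xx}=\big(\Psi_{x\eta}/W+\sigma(xk)_x\big)z=(2+O(x))z$. We eliminate $z$, and find that $V=\lambda(t_0)-X\ge0$ solves, for $0<x\le\delta$,
\begin{equation}\label{eq:bessel}
V_t=\sigma\Big(V_{xx}-\frac2xV_x+\mathsf b\,V_x\Big),\qquad\text{with }|\mathsf b|\le K\text{ for some }K.
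\end{equation}
Since $V(t,0)>0$ for $t<t_0$, the strong maximum principle gives $V>0$ on $(t_0-\delta,t_0]\times(0,\delta)$.

The function $g(x)=\int_0^xy^2e^{Ky}dy$ is a subsolution of \eqref{eq:bessel}, because $g''-2g'/x+\mathsf bg'=(K+\mathsf b)g'\ge0$. For small $c>0$ we have $V\ge cg$ on the parabolic boundary of $[t_0-\delta/2,t_0]\times[0,\delta/2]$. The weak maximum principle uses the equation only at points where $x>0$, and gives $V(t_0,x)\ge cx^3/3$. On the other hand $z(t_0,0)=\dot\lambda(t_0)=0$ and $z_x(t_0,0)=\dot p_i(t_0)$, so that
$$V(t_0,x)=\int_0^xy\,(kz)(t_0,y)\,dy=k(t_0,0)\,\dot p_i(t_0)\frac{x^3}3+O(x^4).$$
Thus $\dot p_i(t_0)>0$. For the reversed inequalities, take $V=X-\lambda(t_0)$.
\end{proof}

\section{The parabolic problem}\label{sec:par}
\subsection{Estimates independent of time}
The following estimates are proved in the Appendix. The constants depend only on the data, on $M$, and on the order of differentiation.

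\begin{Proposition}\label{pr:est}
Assume $(\mathcal A)$.

(a) Every solution is smooth on $\mathcal T\times[0,a_i]$. Two solutions which agree at some time agree at later times.

(b) If $\|u(t)\|_1\le M$ on $[t_0-\frac12,t_0]$, then every derivative of $u$ is bounded by a constant at time $t_0$, and
\begin{equation}\label{eq:smoothing}
\|z(t_0)\|_1^2\le C\int_{t_0-1/4}^{t_0}\|z(t)\|_{L^2(\J)}^2\,dt.
\end{equation}

(c) If $(\mathcal S)$ holds and $\|u(t)\|_0\le M$ on $[t_0-\frac14,t_0]$, then $\|u(t_0)\|_1\le C$.
\end{Proposition}

\subsection{Proof of Theorem \ref{th:return}}
\begin{proof}
We argue by contradiction. There are solutions $u^n$ and times $s_n<S_n$ such that $\|u^n(t)\|_1\le M$ on $[s_n-1,S_n+1]$ and
\begin{equation}\label{eq:contra}
\|u^n(S_n)-u^n(s_n)\|_0\to0,\qquad\max_{s_n\le t\le S_n}\|u^n(t)-u^n(s_n)\|_2>\eps.
\end{equation}
By Proposition \ref{pr:est}, each derivative of $u^n$ is bounded on $[s_n-\frac12,S_n+1]$, uniformly in $n$. In particular $S_n-s_n\ge c_0$ for some $c_0\in(0,1)$. We extract subsequences without relabelling. The functions $u^n(s_n+\cdot)$ and $u^n(S_n+\cdot)$ converge smoothly on $[-\frac12,1]$ to two solutions which agree at time $0$. They have therefore the same limit $v$ on $[0,1]$.

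Subtracting a constant from the unknown, and changing $M$ and the data accordingly, we assume $v(0,0)=0$. We then use the notations of Section \ref{sec:ell}, with a superscript $n$ for the objects attached to $u^n$.

\medskip
\textbf{Step 1: a degree argument.} \emph{Let $\zeta_i=(\xi_0,\eta_i)$ with $\xi_0\ne0$, and let $\tau_0\in(0,1)$. There are $\tau\in(0,\tau_0)$ and open discs $D_i$ centred at $\zeta_i$ such that, for large $n$, for $t\in T_n:=[s_n+\tau,S_n+\tau]$ and $x\in[0,a_i]$,}
\begin{equation}\label{eq:degree}
G_i^n(t,x)\in D_i\ \text{ and }\ X_i^n(t,x)\notin\lambda^n(T_n)\quad\Longrightarrow\quad z_i^n(t,x)=0.
\end{equation}

We may reduce $\tau_0$ so that $v(t,0)\ne\xi_0$ on $[0,\tau_0]$. Let $\tau$ be given by Lemma \ref{lm:avoid} applied to $v$. Fix $i$, and let $\gamma$ be the curve $x\mapsto G_i(\tau,x)$ associated with $v$. It avoids $\zeta_i$, so we can choose $D_i$ at positive distance from it.

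Let $\zeta=(\xi,\eta)\in D_i\setminus\Lambda_i$, with $\xi\notin\lambda^n(T_n)$. We compute the variation of the argument of $G_i^n-\zeta$ along the boundary of the rectangle $R_n=T_n\times[0,a_i]$. The terms $o(1)$ are uniform in $\zeta$.
\begin{itemize}
\item On the sides $t=s_n+\tau$ and $t=S_n+\tau$, the map $G_i^n$ converges uniformly to $\gamma$. These sides have opposite orientations, so their contributions cancel up to $o(1)$.
\item By \eqref{eq:ends}, the side $x=0$ is mapped into an open half-plane bounded by the vertical line through $\zeta$. Its contribution is that of the segment joining its end points. Both tend to $\gamma(0)$, so it is $o(1)$.
\item The side $x=a_i$ is mapped into $\Lambda_i$, which is simply connected and avoids $\zeta$. Its contribution is that of the arc of $\Lambda_i$ joining its end points. This arc shrinks to $\gamma(a_i)$, so it is $o(1)$.
\end{itemize}
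The total is a multiple of $2\pi$. Hence, for large $n$, we have $\deg(G_i^n,R_n,\zeta)=0$ for all such $\zeta$.

If \eqref{eq:degree} failed at some point, it would fail at an interior point of $R_n$, where $G_i^n$ is a local diffeomorphism by \eqref{eq:jac}. By Sard's theorem, and since $\Lambda_i$ is a null set, $G_i^n$ would then take a regular value $\zeta$ of the above kind. As the Jacobian is nonnegative, the degree at $\zeta$ would be positive. This proves \eqref{eq:degree}.

\medskip
\textbf{Step 2: the value at the vertex.} \emph{We have $\max_{[s_n,S_n+c_0]}|\lambda^n|\to0$.}

Suppose that $\xi_n:=\max_{[s_n,S_n]}\lambda^n\to\xi_0>0$ along a subsequence. Let $t_n$ be the first time in $[s_n,S_n]$ at which this maximum is reached. We may assume $G_i^n(t_n,0)\to\zeta_i=(\xi_0,\eta_i)$ for each $i$. Choose $\tau_0<c_0$ such that $v(t,0)<\xi_0/2$ on $[0,\tau_0]$, and apply Step 1.

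Fix $n$ large. We have $\lambda^n<\xi_n$ on $[s_n,s_n+\tau_0]$ and on $[S_n,S_n+\tau_0]$. Thus $t_n$ is interior to $T_n$, and $\lambda^n\le\xi_n$ on $T_n$, with strict inequality before $t_n$. In particular $\dot\lambda^n(t_n)=0$.

For small $\delta$, the map $G_i^n$ sends $[t_n-\delta,t_n]\times[0,\delta]$ into $D_i$. On this set, \eqref{eq:degree} and \eqref{eq:jac} show that $\partial_xX_i^n=0$ wherever $X_i^n>\xi_n$. Since $X_i^n(t,0)\le\xi_n$, we get $X_i^n\le\xi_n$ on the whole set. Lemma \ref{lm:hopf} gives $\dot p_i^n(t_n)>0$ for every $i$. Differentiating the vertex condition at $t_n$, we reach the contradiction
$$0=\sum_{i=1}^I\partial_{p_i}F\ \dot p_i^n(t_n)>0.$$
The minimum is treated in the same way, so $\lambda^n\to0$ uniformly on $[s_n,S_n]$. It follows that $v(t,0)=0$ on $[0,c_0]$, which gives the convergence on $[S_n,S_n+c_0]$.

\medskip
\textbf{Step 3: the time derivative.} \emph{The functions $N_n(t):=\|z^n(t)\|_1$ tend to $0$ uniformly on $[s_n,S_n]$.}

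By interpolation it suffices to consider $\|z^n(t)\|_0$. Suppose that $|z_i^n(t_n,x_n)|$ is bounded away from zero along a subsequence. By equicontinuity we may assume $t_n\in[s_n+2\tau_0,S_n-2\tau_0]$ for some $\tau_0\in(0,c_0)$. The functions $u^n(t_n+\cdot)$ converge on $(-\tau_0,\tau_0)$ to a solution $\bar u$ with $\bar z_i\not\equiv0$. By \eqref{eq:jac}, $\bar X_i$ is not locally constant where $\bar z_i\ne0$. There is therefore a point $(\bar t,\bar x)$ at which $\bar z_i\ne0$ and $\bar X_i\ne0$.

We apply Step 1 with all the $\zeta_j$ equal to $\bar G_i(\bar t,\bar x)$. By Step 2, the point $(t_n+\bar t,\bar x)$ satisfies the hypotheses of \eqref{eq:degree} for large $n$. Hence $z_i^n$ vanishes there, which contradicts $\bar z_i(\bar t,\bar x)\ne0$.

\medskip
\textbf{Step 4: localization near a continuum of stationary solutions.} By \eqref{eq:matrix},
\begin{equation}\label{eq:DG}
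|\partial_tG_i^n|+|\partial_xG_i^n|\le CN_n.
\end{equation}
With Steps 2 and 3, this gives
\begin{equation}\label{eq:flat}
G_i^n(t,x)-(0,p_i^n(t))\to0\quad\text{uniformly on }[s_n,S_n]\times[0,a_i].
\end{equation}
Using the equation, we deduce that $u_i^n(t)-\Psi_i(\cdot,0,p_i^n(t))\to0$ in $\C^2$, uniformly in $t$.

The sets $p^n([s_n,S_n])$ converge, for the Hausdorff distance, to a compact connected set $K\subset\R^I$. By \eqref{eq:contra}, $K$ is not a point. Its projections $K_i$ on the axes are compact intervals or points. By \eqref{eq:ends} and \eqref{eq:flat},
\begin{equation}\label{eq:K}
F(0,\cdot)=0\ \text{ on }K,\qquad\{0\}\times K_i\subset\Lambda_i.
\end{equation}
As in \cite{PP}, choose $e\in K$ for which the set $\mathcal I=\{i:e_i\in\operatorname{int}K_i\}$ has the largest cardinality. This set is not empty. For all small $r>0$ the following properties hold.
\begin{enumerate}
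\item[(a)] $K$ is not contained in the closed ball $\overline B_r(e)$.
\item[(b)] If $e'\in K\cap\overline B_r(e)$ and $j\notin\mathcal I$, then $e'_j=e_j$.
\item[(c)] If $i\in\mathcal I$, the points of $\Lambda_i$ within distance $2r$ of $(0,e_i)$ satisfy $\xi=0$.
\end{enumerate}
For (b), note that $e'_i\in\operatorname{int}K_i$ for $i\in\mathcal I$. By maximality $e'_j$ is an end point of $K_j$, and it is close to the end point $e_j$. For (c), note that $\{0\}\times\operatorname{int}K_i$ is an open subset of the embedded curve $\Lambda_i$.

We follow $p^n$ from a time at which it is close to $e$, forwards or backwards, until it first reaches $\partial B_r(e)$. This is possible by (a). We obtain intervals $T_n'=[s_n',S_n']\subset[s_n,S_n]$ such that
$$|p^n-e|\le r\ \text{ on }T_n',\qquad p^n(s_n')\to e^-\in K,\qquad p^n(S_n')\to e^+\in K,\qquad e^+\ne e^-.$$
From now on the constants do not depend on $n$ or $r$, and $n\to\infty$ with $r$ fixed. By (c), \eqref{eq:ends}, \eqref{eq:flat} and \eqref{eq:DG}, we have on $T'_n$, for large $n$ and $i\in\mathcal I$,
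\begin{equation}\label{eq:small}
X_i^n(t,a_i)=0,\qquad|X_i^n(t,x)|\le CN_n(t),\qquad|\lambda^n(t)|\le CN_n(t).
\end{equation}

\medskip
\textbf{Step 5: the dissipation.} \emph{If $r$ is small enough, then $\int_{T_n'}N_n^2\,dt\to0$.}

On any edge, \eqref{eq:jac} reads $\rho z^2=(XY_x)_t-(XY_t)_x$. Omitting the superscript $n$, we get
$$\int_{T_n'}\!\int_0^{a_i}\rho z^2\,dx\,dt=\Big[\int_0^{a_i}XY_x\,dx\Big]_{s_n'}^{S_n'}-\int_{T_n'}(XY_t)(t,a_i)\,dt+\int_{T_n'}\lambda\,\dot p_i\,dt.$$
The first term on the right tends to $0$ by Step 3. The second one is the integral of $\xi\,d\eta$ along a path in $\Lambda_i$. On $\Lambda_i$ this form has a smooth primitive, which is constant on $\{0\}\times K_i$. The end points of the path converge to points of this set, so the second term also tends to $0$.

Let $\alpha_0=\partial_uF(0,e)$ and $\alpha_i=\partial_{p_i}F(0,e)>0$. Differentiating the vertex condition, we have on $T_n'$, for large $n$,
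$$\Big|\alpha_0\dot\lambda+\sum_{i=1}^I\alpha_i\dot p_i\Big|\le CrN_n.$$
We multiply the identity above by $\alpha_i$ and sum over all the edges. Since $\int_{T_n'}\lambda\dot\lambda\,dt\to0$, and $|\lambda|\le CN_n$ by \eqref{eq:small}, we obtain
$$\int_{T_n'}\|z\|_{L^2(\J)}^2\,dt\le Cr\int_{T_n'}N_n^2\,dt+o(1).$$
Conversely, using Step 3 for $t\le s_n'+\frac14$ and \eqref{eq:smoothing} for later times,
$$\int_{T_n'}N_n^2\,dt\le C\int_{T_n'}\|z\|_{L^2(\J)}^2\,dt+o(1).$$
The claim follows as soon as $C^2r<1$. We fix such an $r$.

\medskip
\textbf{Step 6: all the free slopes drift in the same direction.} Let $i\in\mathcal I$. By \eqref{eq:small}, \eqref{eq:jac} and \eqref{eq:matrix}, we have on $T_n'$
$$\lambda=-\int_0^{a_i}X_x\,dx=\int_0^{a_i}\rho\,\Psi_\eta\,(\Psi_\xi X_t+\Psi_\eta Y_t)\,dx.$$
Define
$$\Gamma(x,\xi,\eta)=\int_0^\eta(\rho\Psi_\eta^2)(x,0,\eta')\,d\eta'+\int_0^\xi(\rho\Psi_\eta\Psi_\xi)(x,\xi',\eta)\,d\xi'.$$
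Then $\Gamma_\xi=\rho\Psi_\eta\Psi_\xi$, and $\Gamma_\eta=\rho\Psi_\eta^2+O(|\xi|)$ on bounded sets. Since $|XY_t|\le CN_n^2$,
$$\frac d{dt}\int_0^{a_i}\Gamma(x,G(t,x))\,dx=\lambda+O(N_n^2).$$
We integrate over $T_n'$, and use Step 5 and \eqref{eq:flat}:
$$\int_{e_i^-}^{e_i^+}\Big(\int_0^{a_i}(\rho\Psi_\eta^2)(x,0,\eta)\,dx\Big)d\eta=\lim_{n\to\infty}\int_{T_n'}\lambda^n\,dt.$$
The inner integral is positive, and the right side does not depend on $i$. So the numbers $e_i^+-e_i^-$, $i\in\mathcal I$, are all positive, all negative or all zero. By (b), the other coordinates of $e^+$ and $e^-$ agree. As $e^+\ne e^-$, assumption $(\mathcal A)$ (i) gives $F(0,e^+)\ne F(0,e^-)$. This contradicts \eqref{eq:K}.
\end{proof}

\subsection{Proof of Theorem \ref{th:conv}}
\begin{proof}
(i) By Ascoli's theorem, $u(t_j)$ converges uniformly for some increasing sequence $t_j\to+\infty$. Given $\eps$, let $\delta$ be as in Theorem \ref{th:return}. For large $j$ we have $\|u(t_l)-u(t_j)\|_0\le\delta$ for all $l>j$, and hence $\|u(t)-u(t_j)\|_2\le\eps$ for all $t\ge t_j$. So $u(t)$ has a limit $u^+$ for $\|\cdot\|_2$. By the equation, $\partial_tu$ converges uniformly. Its limit is zero because $u$ is bounded, so $u^+$ is stationary.

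(ii) The same argument applies as $t\to-\infty$. If $u^+=u^-$, Theorem \ref{th:return} on the intervals $[-j,j]$ shows that $u(t)=u^-$ for all $t$.

The last assertion follows from Proposition \ref{pr:est} (c).
\end{proof}

\section{On cycles and on general networks}\label{sec:ex}
\subsection{Two realization lemmas}
We first prescribe the solutions, and then read off the equation. This is a usual method in realization problems, see for instance \cite{FR}.

Let $P$ be the circle $\T$ or a closed disc, and let $\mathcal Z$ be a smooth vector field on $P$. For $U$ smooth on $P\times[0,\ell]$, we set $j_xU=(U,U_x)(\cdot,x):P\to\R^2$. We say that $U$ is an \emph{$H$-profile} if
$$\mathcal ZU-U_{xx}+H(x,U,U_x)=0.$$
In that case $u(t,x)=U(\omega(t),x)$ solves $u_t-u_{xx}+H(x,u,u_x)=0$ for each integral curve $\omega$ of $\mathcal Z$ in $P$. By a cut-off, $H$ can always be taken compactly supported. Recall that the embeddings of $P$ in $\R^2$ form an open set in $\C^1$, and that two of them with the same orientation are smoothly isotopic. We write
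$$\mathcal R_\vartheta(f,g)=(f\cos\vartheta+g\sin\vartheta,\ -f\sin\vartheta+g\cos\vartheta).$$

\begin{Lemma}\label{lm:ext}
Let $U$ and $H^0$ be smooth, and set $r=\mathcal ZU-U_{xx}+H^0(x,U,U_x)$. Suppose that for each $(\omega,x)\in\operatorname{supp}r$, the map $j_xU$ is an immersion at $\omega$ and takes the value $j_xU(\omega)$ only at $\omega$. Then $U$ is an $H$-profile for some smooth $H$.
\end{Lemma}

\begin{proof}
Let $E(\omega,x)=(x,j_xU(\omega))$. At a point $m\in\operatorname{supp}r$, the map $E$ is an immersion, so it has a smooth local left inverse. Moreover $E^{-1}(E(m))=\{m\}$. By compactness, $E(m)$ has a neighbourhood $O$ carrying a smooth function $g$ such that $g\circ E=r$ on all of $E^{-1}(O)$. Outside $E(\operatorname{supp}r)$, the function $g=0$ has the same property. A partition of unity gives a global $g$ with $g\circ E=r$, and we take $H=H^0-g$.
\end{proof}

\begin{Lemma}\label{lm:glue}
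Let $H^0$ be smooth on $[0,\ell]\times\R^2$, and let $V$ be an $H^0$-profile on $P\times[\ell/2,\ell]$. Suppose that $j_{\ell/2}V$ is an embedding, and let $\gamma:P\to\R^2$ be an embedding with the same orientation. Then there are a smooth $H$ and an $H$-profile $U$ on $P\times[0,\ell]$ such that $j_0U=\gamma$, and $U=V$ near $x=\ell$.
\end{Lemma}

\begin{proof}
Take a smooth family of embeddings $(f,g)(\cdot,x)$, equal to $\gamma$ for $x\le\ell/8$ and to $j_{\ell/2}V$ for $x\ge\ell/4$. Take a smooth function $\vartheta(x)$ with $\vartheta'>0$ and
$$\vartheta(0)=0,\quad\vartheta(\ell/2)\in2\pi\mathbb Z,\quad\vartheta'(0)=\vartheta'(\ell/2)=1,\quad\vartheta'\ge k\ \text{ on }[\ell/8,\ell/4].$$
The function $U^0=f\cos\vartheta+g\sin\vartheta$ satisfies $(U^0,U^0_x/\vartheta')=\mathcal R_\vartheta(f,g)+O(1/k)$ in $\C^1(P)$, with no error outside $[\ell/8,\ell/4]$. We fix $k$ so large that every $j_xU^0$ is an embedding. We have $j_0U^0=\gamma$ and $j_{\ell/2}U^0=j_{\ell/2}V$.

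Let $\chi$ be smooth, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,+\infty)$, and set
$$U=U^0+\chi\Big(\frac{x-\ell/2}{\delta}\Big)(V-U^0).$$
Since $V-U^0$ vanishes to second order at $\ell/2$, we have $j_xU=j_{\ell/2}V+O(\delta)$ in $\C^1(P)$ for $0\le x-\ell/2\le2\delta$. For small $\delta$, $j_xU$ is thus an embedding for all $x\le\ell/2+2\delta$. Beyond this point $U=V$, and Lemma \ref{lm:ext} applies.
\end{proof}

\subsection{Proof of Theorem \ref{th:cycle}}
\begin{proof}
The three roots $\cos(\varphi+2\pi i/3)$ of $4c^3-3c=\cos3\varphi$ have zero sum. This degeneracy of cubic polynomials also plays a role in \cite{PP}. We perturb it.

For small $\eps>0$, the relation $\varphi=\theta+\eps\sin\theta\sin3\theta$ defines a diffeomorphism of $\T$ which fixes the multiples of $\pi/3$. We consider the flow
\begin{equation}\label{eq:flow}
\dot\varphi=\sin^23\varphi,\qquad\text{that is}\qquad\dot\theta=\Omega(\theta)\sin^23\theta,
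\end{equation}
where $\Omega$ is smooth and positive. Let $c=\cos\theta$ and $g=\sin\theta\sin^23\theta$. We regard $\dot c=-\Omega g$ and $\ddot c$ as functions of $\theta$. The odd part of $\dot c$ is the product of $-g$ and a positive even function.

Let $f$ be a smooth function on $\T$ whose odd part is a smooth multiple of $g$. The quotient $f_1$ of the odd parts of $f$ and $\dot c$ is smooth and even, and so is $f-f_1\dot c$. Smooth even functions on $\T$ are smooth functions of $\cos\theta$ \cite{Whitney}. Hence $f$ is an affine function of $\dot c$ whose coefficients are smooth functions of $c$.

This applies to $\ddot c=\Omega\sin^23\theta\ \partial_\theta\dot c$, because smooth odd functions on $\T$ are divisible by $\sin\theta$. It also applies to $\cos3\varphi$, whose odd part $-\sin3\theta\,\sin(3\eps\sin\theta\sin3\theta)$ is the product of $-g$ and a positive smooth function. We obtain smooth functions $A_0,A_1,L_0,L_1$ on $\R$ such that
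$$\ddot c=A_0(c)+A_1(c)\dot c,\qquad\cos3\varphi=L_0(c)+L_1(c)\dot c,\qquad L_1>0.$$

Let $P$ be a disc of the $(c,q)$ plane containing the curve $\omega(\varphi)=(c,\dot c)$, and let $\mathcal Z=q\partial_c+(A_0+A_1q)\partial_q$. On an edge of length $\ell$, set $y=x-\ell$ and $V=c+qy^2/2$. Then $V_x=0$ at $x=\ell$. Since $c=V-yV_x/2$, the function $V$ is an $H^0$-profile for
$$H^0(x,u,p)=-\frac{y^2}2A_0\Big(u-\frac{yp}2\Big)-\frac{yp}2A_1\Big(u-\frac{yp}2\Big).$$
Both $j_{\ell/2}V$ and $\gamma(c,q)=(L_0(c)+L_1(c)q,\ c)$ are embeddings with negative Jacobian. Lemma \ref{lm:glue} gives, on each edge, an $H_i$-profile $U_i$ with $j_0U_i=\gamma$ and $\partial_xU_i=0$ at $a_i$. For a solution $\varphi$ of \eqref{eq:flow}, the functions $\varphi+2\pi i/3$ are also solutions, and we set
$$u_i(t,x)=U_i\big(\omega(\varphi(t)+2\pi i/3),x\big),\qquad i=1,2,3.$$
These functions solve the equations on the edges, and share the value $\cos3\varphi$ at $0$. Their slopes at $0$ are $p_i(\varphi)=\cos\big(\theta(\varphi+2\pi i/3)\big)$.

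As $\eps\to0$, the curve $\varphi\mapsto p(\varphi)$ converges smoothly to a round circle centred at the origin in the plane $\{\sum p_i=0\}$. Let $\Pi$ be the orthogonal projection on this plane. For small $\eps$, the curve $\Pi p(\varphi)$ is parametrized by its polar angle, and $\sum p_i(\varphi)$ is a $\C^1$-small function of this angle. Multiplying by a radial cut-off, we get a smooth and $\C^1$-small function $h$ such that $F(p)=\sum p_i-h(\Pi p)$ vanishes on the curve. Then $u$ solves \eqref{eq:base}. The six rest points of \eqref{eq:flow}, and the six orbits between them, give the required cycle.
\end{proof}

\subsection{Proof of Theorem \ref{th:class}}
\begin{proof}
Theorem \ref{th:conv} shows that (a) implies (b), and (b) clearly implies (c). We suppose that $\mathcal N$ is not a junction, and construct a non stationary $2\pi$-periodic solution.

We use twice the following fact. On a finite network, the equation $\phi''=\ii\phi$ can be solved with $\phi=1$ at some chosen vertices, and with the conditions of \eqref{eq:net} at the other ones. Indeed, the corresponding homogeneous problem is self-adjoint, so $\ii$ is not in its spectrum. The function $\operatorname{Re}(e^{\ii t}\phi)$ then solves the heat equation.

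\medskip
\textbf{Step 1: networks with a circuit.} Fix an oriented simple circuit. On the other edges take $H_e=0$, and $\phi$ as above with $\phi=1$ at the vertices $v$ of the circuit. Let $d_v$ be the sum of the derivatives of $\phi$ at $v$ along these other edges, and let $k>\max|d_v|$.

On an edge $[0,\ell]$ of the circuit starting from $v$, set $\phi=e^{\mu+\ii\vartheta}$, with $\mu,\vartheta$ real and smooth. We choose them so that $\vartheta'>0$, $\vartheta$ goes from $0$ to $2\pi$, $\mu$ vanishes at both ends, $\phi'(0)=\ii k-d_v$ and $\phi'(\ell)=\ii k$. Then Kirchhoff's law holds at each $v$. On such an edge $\phi$ and $\phi'$ are independent over $\R$ at each point. Hence $\ii\phi-\phi''=b\phi'+c\phi$ for some real smooth functions $b,c$. With $H_e=-bp-cu$, suitably cut off, $\operatorname{Re}(e^{\ii t}\phi)$ is a periodic solution.

\medskip
From now on $\mathcal N$ is a tree. It has an edge $e_0=[0,\ell]$ whose two ends have degree at least three. We take $P=\T$ and $\mathcal Z=\partial_t$. A \emph{positive curve} is a counterclockwise embedding of $\T$ in $\R^2$. Positive curves form an open set in $\C^1$, which is stable under multiplication of the second component by a positive number.

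\medskip
\textbf{Step 2: the branches.} Let $e=[0,\ell']$ be an edge adjacent to $e_0$, with origin at their common vertex. Consider the branch made of $e$ and of the part of the tree behind it. We claim that any positive curve is equal to $(u_e,\partial_xu_e)(\cdot,0)$ for a periodic solution $u$ of some equation \eqref{eq:net} on this branch.

Solve $\phi''=\ii\phi$ on the part of the branch beyond the midpoint of $e$, with $\phi(\ell'/2)=1$. Multiplying by $\bar\phi$ and integrating, we find $\operatorname{Im}\phi'(\ell'/2)=-\int|\phi|^2<0$. For $V=\operatorname{Re}(e^{\ii t}\phi)$, the curve $j_{\ell'/2}V$ is therefore a counterclockwise ellipse. The claim follows from Lemma \ref{lm:glue}, with $H^0=0$.

\medskip
\textbf{Step 3: a figure eight.} The curve $\kappa(t)=(\cos2t,\,-\cos t-\sin t)$ is an immersion with a single double point, reached at $t=-\pi/4$ and $t=3\pi/4$. Choose a smooth $f$ such that $f(c)=\pm\sqrt{1-c^2}$ near $c=\pm1/\sqrt2$. The functions
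$$m_1=-\sin t-f(\cos t),\qquad m_2=\cos t+f(\sin t)$$
vanish on an open neighbourhood $O$ of $\{-\pi/4,3\pi/4\}$, which we take invariant under $t\mapsto t+\pi$. The curves $(m_1,\cos t)$ and $(m_2,\sin t)$ are positive, since they are images of counterclockwise circles under shears. For small $\eps>0$ we set
\begin{gather*}
(q_1,q_2)=\sqrt{1+\eps(m_2-m_1)/2}\ (\cos t,\sin t),\\
\mu=2q_1^2-1+\eps m_1=1-2q_2^2+\eps m_2.
\end{gather*}
The curves $(m_j,q_j)$ are positive by openness. The curves $(\mu,q_1)$ and $(\mu,q_2)$ are their images under orientation preserving diffeomorphisms of the plane, so they are positive too. Define
$$\kappa^-(t)=(\mu,\,-q_1-q_2)(t),\qquad\kappa^+(t)=(\mu,\,q_1+q_2)(t+\pi).$$
Then $\kappa^\pm=\kappa$ on $O$, and $\kappa^\pm\to\kappa$ in $\C^1$ as $\eps\to0$. By compactness, $\kappa$ has an open convex neighbourhood $\mathcal U$ in $\C^1$ made of immersions whose multiple points have all their parameters in $O$. We fix $\eps$ such that $\kappa^\pm\in\mathcal U$.

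\medskip
\textbf{Step 4: the middle edge.} Write $\kappa=\sum_{|n|\le2}(f_n,g_n)e^{\ii nt}$. Let $k$ be large, with $k\ell\in2\pi\mathbb Z$, and let $k_n=\sqrt{k^2-\ii n}=k+O(1/k)$. The real function
$$U^0=\sum_{|n|\le2}e^{\ii nt}\Big(f_n\cos k_nx+g_n\frac k{k_n}\sin k_nx\Big)$$
is an $H^0$-profile for $H^0=-k^2u$. Let $\chi:[0,\ell]\to[0,1]$ be smooth, equal to $0$ near $0$ and to $1$ near $\ell$. We set
$$(\Delta_1,\Delta_2)=(1-\chi)\kappa^-+\chi\kappa^+-\kappa,\qquad U=U^0+\Delta_1\cos kx+\Delta_2\sin kx.$$
Uniformly in $x$, we have in $\C^1(\T)$
$$(U,U_x/k)=\mathcal R_{kx}\big((1-\chi)\kappa^-+\chi\kappa^+\big)+O(1/k),$$
with no error at $x=0$. For large $k$, each $j_xU$ is thus the image of a curve of $\mathcal U$ under an invertible linear map. Moreover $U=U^0$ for $t\in O$. By Lemma \ref{lm:ext}, $U$ solves an equation \eqref{eq:net} on $e_0$.

\medskip
\textbf{Step 5: the two vertices.} At each end of $e_0$, consider the pair formed by $U$ and by its derivative directed towards this end. At $x=0$ it is $(\mu,kq_1+kq_2)$. At $x=\ell$ it can be written $(\tilde\mu,k\tilde q_1+k\tilde q_2)$, where $(\tilde\mu,\tilde q_1,\tilde q_2)=(\mu,q_1,q_2)(\cdot+\pi)+O(1/k)$ in $\C^1$. For large $k$ the curves $(\tilde\mu,\tilde q_j)$ are positive.

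Let $d\ge2$ be the number of other edges at $x=0$. We apply Step 2 with the curve $(\mu,kq_1)$ to one of them, and with $(\mu,kq_2/(d-1))$ to the remaining ones. We do the same at $x=\ell$ with $\tilde\mu,\tilde q_1,\tilde q_2$. Continuity and Kirchhoff's law then hold at both vertices. Since $\mu$ is not constant, we have a non stationary periodic solution on $\mathcal N$.
\end{proof}

\appendix
\section{Proof of Proposition \ref{pr:est}}
\begin{proof}
\textbf{Step 1: estimates when $\partial_tu$ is bounded.} Consider solutions for which $u,u_x,u_t$, and hence $u_{xx}$, are bounded by $K$ on $[t_0,t_1]$. By interpolation (\cite[Lemma II.3.1]{LSU}, \cite[Lemma 2.1]{Ohavi}), $u_x$ is bounded in $\C^{1/2}$. The difference $w$ of two such solutions solves a problem \eqref{eq:lin} with $f=0$, to which Proposition \ref{pr:lin} applies. Its coefficients $\alpha_j,\gamma_i$ are averages of derivatives of $F$ and $\beta_i$. This gives the uniqueness in (a).

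We apply Proposition \ref{pr:lin} to $w$ multiplied by cut-off functions of time, first with $q=2$ and then with $q=4$. We have $W_2^{1,2}\subset L^4$, and the $W_4^{1,2}$ norm controls $w$ and $w_x$ in $\C^{1/8}$. Hence, on $[t_0+\theta,t_1]$,
$$\|w\|_{\C^{1/8}}+\|w_x\|_{\C^{1/8}}\le C\|w\|_{L^2((t_0,t_1)\times\J)},$$
where $C$ depends on $K$, $\theta$ and $t_1-t_0$. We use this for $(u(t)-u(t-h))/h$ and let $h\to0$. The same inequality then holds for $z$. Thus $u_t$, $u_{xx}$ and $u_{tx}$ are H\"older continuous up to the ends of the edges. The Schauder estimates for \eqref{eq:lin} now apply to the difference quotients, and each application gains two parabolic derivatives on $u$. This proves (a). It also proves (b), once $z$ is known to be bounded on the last quarter of a unit of time.

\medskip
\textbf{Step 2: the bound on $\partial_tu$.} We suppose that on $[0,\frac14]$ either $\|u\|_1\le M$ (case 1), or $(\mathcal S)$ holds and $\|u\|_0\le M$ (case 2). We claim that $N=\max_{[0,1/4]\times\J}t|z|$ is bounded by a constant. Assume $N\ge1$, let the maximum be reached at $(t_1,x_1)$, and set $m=N/t_1\ge N$. For $t\in[t_1/2,t_1]$ we have $|z|\le2m$.

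In case 1 we get $|u_{xx}|\le Cm$, and we set $k=m$. In case 2 we get $|u_{xx}|\le C(m+u_x^2)$, so that $|\partial_x\log(m+u_x^2)|\le C|u_x|$. Each edge has a point where $|u_x|\le2M/a_i$. Integrating over intervals on which $u$ is monotone, we obtain
\begin{equation}\label{eq:nagumo}
|u_x|\le C\sqrt m,
\end{equation}
and we set $k=\sqrt m$. In both cases $Z=\pm tz/N$ satisfies $|Z|\le1=Z(t_1,x_1)$ and, on $[t_1/2,t_1]$,
$$Z_t=\sigma Z_{xx}+\mathsf bZ_x+\mathsf cZ,\qquad\frac1C\le\sigma\le C,\quad|\mathsf b|\le Ck,\quad-Ck^2\le\mathsf c\le\frac{Ck^2}N.$$

There are an edge containing $x_1$, and a direction $\nu=\pm1$ pointing to its farther end, such that $\nu Z_x(t_1,x_1)\ge-C$. Indeed $Z_x=0$ if $x_1$ is interior. At the vertex we have $\sum_i\partial_{p_i}F\,\partial_xZ_i=-\partial_uF$. At a Neumann end $Z_x=\beta_i'(u)$, and $x_1$ cannot be a Dirichlet end.

Fix $L>2$. If $N$ is large, the function
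$$V(s,y)=1-Z(t_1+s/k^2,\ x_1+\nu y/k)$$
is defined on $[-L-1,0]\times[0,L+1]$, and only involves times $t\ge t_1/2$. It satisfies $0\le V\le2$, $V(0,0)=0$, $\partial_yV(0,0)\le C/\sqrt N$, and
$$\mathcal LV:=\partial_sV-\sigma\partial_y^2V-\frac{\nu\mathsf b}k\partial_yV+\frac{\max(-\mathsf c,0)}{k^2}V\in\Big[-\frac CN,\,C\Big].$$
The coefficients of $\mathcal L$ are bounded independently of $N$. For constants $C_1,C_2$ depending on $L$, the function $\tilde V=V+C_1(1-e^{-C_2y})/N$ satisfies $\mathcal L\tilde V\ge0$.

Suppose that $V>\frac12$ at a point of $Q=[-L,-1]\times[1,L]$. By the Krylov--Safonov estimate, $\tilde V\ge\frac14$ on a square of fixed size around this point. The weak Harnack inequality and Hopf's barrier (see \cite[Chapters II and VII]{Lieb}) then give $\partial_y\tilde V(0,0)\ge c$, where $c>0$ does not depend on $N$. This is impossible for large $N$.

Hence, for large $N$, $V\le\frac12$ on $Q$. So $z$ has a constant sign and $|z|\ge m/2$ on a rectangle of duration $(L-1)/k^2$ and of length $(L-1)/k$. In case 1, the equation shows that $u_x$ varies by at least $(L-1)/C$ across this rectangle, with $C$ independent of $L$. In case 2, $u$ varies by at least $(L-1)/2$. Both are impossible if $L$ was chosen large in terms of $M$. This bounds $N$, and completes the proof of (b). Finally, (c) follows from the bound on $z(\frac14)$ by the argument giving \eqref{eq:nagumo}.
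\end{proof}

\end{document}
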